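# A direct proof of Li's lower bound for Chern numbers of ample vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ping Li bounded the Chern numbers of an ample vector bundle from below by a constant defined through longest chains in the dominance order. His proof compares consecutive Chern numbers along such a chain. We obtain a closed-form bound, always at least as large as his, by expanding a single Chern monomial and counting terms with one recursion. Neither the new bound nor its proof involves the dominance order.

## 1. Introduction

Let $E$ be an ample vector bundle of rank $r$ on a complex projective manifold $X$ of dimension $n$. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_l>0)$ of $n$, write $l(\lambda)=l$ and $c_\lambda=c_{\lambda_1}\cdots c_{\lambda_l}$. We assume $n\ge2$, since for $n=1$ Li's theorem just says $\deg E\ge1$.

### Previous results

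The theorem of Fulton and Lazarsfeld [FL] gives $\int_Xc_\lambda(E)\ge1$ when $\lambda_1\le r$. Beltrametti, Schneider and Sommese [BSS] found larger bounds for very ample bundles, and Hacon [Ha] showed that these can fail for ample bundles. For general ample bundles, the best bound I know in the literature is Li's.

Write $\nu\ge\mu$ for the dominance order on partitions of $n$, meaning that $\nu_1+\dots+\nu_j\ge\mu_1+\dots+\mu_j$ for all $j$. Among the chains $(n)=\nu^0>\nu^1>\dots>\nu^t=\lambda$ with $t$ as large as possible, let $B(\lambda)$ be the maximum of
$$1+\sum_{s=1}^t2^{\,l(\nu^s)-2}.$$

**Theorem (Li [Li, Theorem 2.1 and Definition 5.1]).** *If $r\ge n$, then $\int_Xc_\lambda(E)\ge B(\lambda)\ge2^{l-1}$.*

The only proof I know is Li's. It describes the cover relations of the dominance order and factors $c_\mu-c_\nu$ for each cover. It then proves that these differences are Schur positive, estimates the number of Schur terms in each, and adds the estimates along a chain.

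### What is new

Define
$$C(\lambda)=1+\sum_{i=2}^l2^{i-2}\lambda_i\prod_{j=i+1}^l(\lambda_j+1)\quad\text{if }\lambda_1\ge2,\qquad\qquad C(1^n)=1+n2^{n-3}.$$

**Theorem 1.** *If $r\ge n$, then $\int_Xc_\lambda(E)\ge C(\lambda)\ge2^{l-1}$ for every partition $\lambda$ of $n$.*

The whole proof is in Section 2. It uses no chains, cover relations or differences of Chern monomials.

To recover Li's theorem with his own constant, it remains to compare two integers. Section 3 does this by an elementary count, with no geometry or symmetric functions.

**Proposition 2.** *For every $\lambda$ we have $C(\lambda)\ge B(\lambda)\ge2^{l-1}$.*

For example, $C(4,1,1,1)=13$, while $B(4,1,1,1)=11$ [Li, Example 5.3]. The gain can be exponential. For $\lambda=(2,\dots,2)$ with $l$ parts, $C(\lambda)=2\cdot3^{l-1}-2^l+1$, while $B(\lambda)=O(l^22^l)$ by (2) below. I do not claim that $C$ is optimal.

Section 4 contains two supplements: a bound valid for $r<n$, and a short proof of Li's second theorem, on nef bundles.

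### The two classical inputs

Identify a partition with its Young diagram. Put $S_\mu=\det(c_{\mu_i-i+j})\in\mathbb Z[c_1,c_2,\dots]$, where $c_0=1$ and $c_i=0$ for $i<0$. In particular $S_{(m)}=c_m$.

* **(FL)** [FL, Theorem I]. If $\mu$ is a partition of $n$ with $\mu_1\le r$, then the integer $\int_XS_\mu(E)$ is positive.
* **(P)** Pieri's rule [Ma, I.(3.4) and I.(5.16)]. We have $c_mS_\mu=\sum_\nu S_\nu$, where $\nu$ runs over the diagrams obtained from $\mu$ by adding $m$ boxes, no two in the same column.

Li uses both facts as well. From his paper I take the observation that each Schur term contributes at least $1$, and the cases $k=0,1$ of move (a) below.

## 2. Proof of Theorem 1

Starting from $c_{\lambda_1}=S_{(\lambda_1)}$, multiply by $c_{\lambda_2},\dots,c_{\lambda_l}$ in turn. Expand by (P) each time, without collecting equal terms. Let $N_i$ be the number of terms at stage $i$, that is, in the expansion of $c_{\lambda_1}\cdots c_{\lambda_i}$. Since $r\ge n$, (FL) applies to every term of the last stage, so
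$$\int_Xc_\lambda(E)\ge N_l.$$

Fix $2\le i\le l$ and put $m=\lambda_i$. Every diagram at stage $i-1$ has at least $\lambda_1\ge m$ columns. So it admits the following $m+1$ Pieri moves:

> **(a)** Add a box at the foot of each of the first $k$ columns, and add $m-k$ boxes to the first row $(0\le k\le m)$.

Suppose that $\lambda_1\ge2$. Using only the moves with $k\in\{0,1\}$ at the earlier steps, we reach $2^{i-2}$ terms at stage $i-1$. All of them are hooks $(p,1^q)$, and exactly one has $q=0$. The others occur only when $i\ge3$, and they have $p\ge\lambda_1+\lambda_2-1\ge m+1$. Each of them therefore admits $m$ further Pieri moves:

> **(b)** Add $k$ boxes to the second row, and add $m-k$ boxes to the first row $(1\le k\le m)$.

These differ from the moves (a), because they add boxes below the first row but none in the first column. Hence $N_i\ge(m+1)N_{i-1}+m(2^{i-2}-1)$, that is,
$$N_i-1\ \ge\ (\lambda_i+1)(N_{i-1}-1)+2^{i-2}\lambda_i.\tag{1}$$
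Since $N_1=1$, iterating (1) gives $N_l\ge C(\lambda)$. Also $C(\lambda)\ge1+\sum_{i=2}^l2^{i-2}=2^{l-1}$.

The only remaining partition is $(1^n)$. Put $\eta=(2,1^{n-2})$, so that $C(\eta)=1+(n-2)2^{n-3}$. By (P),
$$c_1^n=c_\eta+S_{(1,1)}c_1^{n-2},$$
and the moves (a) produce $2^{n-2}$ terms in the last product. Thus
$$\int_Xc_1(E)^n\ \ge\ C(\eta)+2^{n-2}=C(1^n).$$
This is at least $2^{n-1}$, because $C(\eta)\ge2^{n-2}$. ∎

**Example.** For $\lambda=(2,2,2)$, stage 2 consists of $(4)$, $(3,1)$ and $(2,2)$. Each has three moves (a), and $(3,1)$ has two moves (b). So $\int_Xc_2(E)^3\ge11$, whereas $B(2,2,2)=9$.

## 3. Comparison with Li's constant

We prove Proposition 2. If $l=1$, all three numbers equal $1$, so let $l\ge2$. Note that $\nu\ge\mu$ implies $l(\nu)\le l(\mu)$.

**Proof that $B(\lambda)\le C(\lambda)$.** We use the standard statistic
$$e(\nu)=\sum_j(j-1)\nu_j=\sum_{j\ge1}(n-\nu_1-\dots-\nu_j).$$
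Take any chain $(n)=\nu^0>\dots>\nu^t=\lambda$. By the second expression, $e(\nu^1),\dots,e(\nu^t)$ are distinct integers in $[1,e(\lambda)]$. By the first, $e(\nu)\ge\binom{l(\nu)}2$.

So, for $2\le k<l$, at most $k$ of the $\nu^s$ satisfy $\binom k2\le e(\nu^s)<\binom{k+1}2$, and each of these has at most $k$ parts. At most $e(\lambda)-\binom l2+1$ of $\nu^1,\dots,\nu^t$ remain, and each has at most $l$ parts. Since $\sum_{k=2}^{l-1}k2^{k-2}=(l-2)2^{l-2}$, we obtain
$$B(\lambda)-1\ \le\ 2^{l-2}\Big(l-1+e(\lambda)-\tbinom l2\Big)=\sum_{i=2}^l2^{l-2}\Big(\lambda_i+\sum_{j=i+1}^l(\lambda_j-1)\Big).\tag{2}$$
The equality uses $e(\lambda)-\binom l2=\sum_{j=2}^l(j-1)(\lambda_j-1)$.

If $\lambda_1\ge2$, the $i$-th summand in the definition of $C(\lambda)$ is
$$2^{l-2}\lambda_i\prod_{j=i+1}^l\Big(1+\frac{\lambda_j-1}2\Big)\ \ge\ 2^{l-2}\Big(\lambda_i+\frac{\lambda_i}2\sum_{j=i+1}^l(\lambda_j-1)\Big).$$
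This is at least the $i$-th summand in (2), because either $\lambda_i\ge2$ or the inner sum is zero. Hence $B(\lambda)\le C(\lambda)$.

Every partition other than $(1^n)$ dominates $\eta=(2,1^{n-2})$. So the longest chains to $(1^n)$ are the longest chains to $\eta$ followed by $(1^n)$. Therefore
$$B(1^n)=B(\eta)+2^{n-2}\le C(\eta)+2^{n-2}=C(1^n).$$

**Proof that $B(\lambda)\ge2^{l-1}$.** We include this only because it is part of Li's statement. As in [Li], it suffices to show that a longest chain contains a partition with $k$ parts for each $2\le k\le l$, since $1+\sum_{k=2}^l2^{k-2}=2^{l-1}$.

If this fails, the chain has consecutive members $\nu>\mu$ with $h:=l(\nu)\le l(\mu)-2$. Then $\nu\ne(1^n)$. Let $\nu_p$ be its last part exceeding $1$. Lower that part by one and append a part $1$, obtaining a partition $\rho<\nu$ with $h+1$ parts.

The $j$-th partial sums of $\rho$ and $\nu$ differ only for $p\le j\le h$. For these $j$,
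$$\rho_1+\dots+\rho_j=n-(h+1-j)>n-(l(\mu)-j)\ge\mu_1+\dots+\mu_j.$$
So $\nu>\rho>\mu$, and the chain was not longest. ∎

Theorem 1 and Proposition 2 together give Li's theorem in full.

## 4. Two supplements

Nothing in this section is used above.

### Arbitrary rank

Li asks for an effective bound when $r<n$ [Li, Remark 2.2]. The moves (a) give one.

**Proposition 3.** *Let $E$ be ample of any rank $r\ge\lambda_1$. Then*
$$\int_Xc_\lambda(E)\ \ge\ \#\Big\{(a_2,\dots,a_l)\in\mathbb Z^{l-1}:\ 0\le a_i\le\lambda_i,\ \ \sum_i a_i\le r-\lambda_1\Big\}.$$
*In particular, $\int_Xc_\lambda(E)\ge2^{l-1}$ as soon as $r\ge\lambda_1+l-1$.*

*Proof.* Use move (a) with $k=\lambda_i-a_i$ at step $i$. Different tuples give different terms of the uncollected expansion. These terms have first row of length $\lambda_1+\sum a_i\le r$, so each contributes at least $1$ by (FL). No term contributes negatively, because for $\mu_1>r$ the first row of the determinant $S_\mu(E)$ vanishes. For the last assertion, take all $a_i\in\{0,1\}$. ∎

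### Nef bundles

Li's second theorem can also be proved without cover relations.

**Theorem 4 ([Li, Theorem 2.3]).** *Let $F$ be a nef vector bundle on a compact Kähler manifold $(M,\omega)$ of dimension $n$. If $\lambda\ge\mu$ are partitions of $d\le n$, then*
$$0\le\int_Mc_\lambda(F)[\omega]^{n-d}\le\int_Mc_\mu(F)[\omega]^{n-d}.$$

*Proof.* Write $f\preceq g$ if $g-f$ is a nonnegative combination of Schur polynomials. Demailly, Peternell and Schneider [DPS, §2] proved that $\int_MS_\nu(F)[\omega]^{n-d}\ge0$ for every partition $\nu$ of $d$. Since $0\preceq c_\lambda$ by (P), it suffices to show that $c_\lambda\preceq c_\mu$.

By (P), multiplication by $c_m$ preserves $\preceq$, and $c_ac_b=\sum_{j=0}^{\min(a,b)}S_{(a+b-j,j)}$. Hence $c_ac_b\preceq c_mc_{a+b-m}$ whenever $a\ge m\ge b\ge0$.

We induct on $l(\mu)$, the empty partition being trivial. Put $m=\mu_1$ and choose $i$ with $\lambda_i\ge m>\lambda_{i+1}$, allowing zero parts. Replace $\lambda_i,\lambda_{i+1}$ by the single part $\lambda_i+\lambda_{i+1}-m$, which lies between them. The resulting partition $\rho$ dominates $(\mu_2,\mu_3,\dots)$. Indeed, its first $i-1$ parts are at least $m$, and for $j\ge i$ its $j$-th partial sum is $\lambda_1+\dots+\lambda_{j+1}-\mu_1$. Therefore $c_\lambda\preceq c_mc_\rho\preceq c_\mu$. ∎

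The algebraic statement $c_\lambda\preceq c_\mu$ is the classical theorem of Snapper, Liebler–Vitale and Lam; see [HV]. The induction used here is borrowed from the standard proof of Horn's theorem on diagonals of symmetric matrices; see [CL].
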